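# Contacts with a very general plane curve: the conjectures of Chen and Fassina–Pirola

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a very general complex plane curve of degree $d\ge4$, with hyperplane class $H$. We classify the divisors $D\sim mH$ whose support lies on a curve of degree $d-3$. As a consequence, a reduced curve of degree $m<d$ meets $C$ in at least $dm-m(m+3)/2$ distinct points, and this bound is sharp. This proves a conjecture made by Xi Chen in 2000. We also prove a 2026 conjecture of Fassina and Pirola, determine where the de Jonquières schemes of $C$ are smooth of the expected dimension, and show that all higher flexes and Weierstrass points of $C$ have weight one. The main step also holds for curves with a given Newton polygon and for curves on K3 surfaces.

## 1. Introduction

We work over $\mathbb C$. "Very general" means outside a countable union of proper closed subvarieties. Let $C=\{F=0\}\subset\mathbb P^2$ be a very general curve of degree $d\ge 4$ and genus $g=\binom{d-1}2$. Put
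$$\varphi(m)=dm-\frac{m(m+3)}2 .$$
This function is strictly increasing on the integers $0\le m\le d-2$, and
$$\varphi(1)=d-2,\qquad \varphi(2)=2d-5,\qquad \varphi(d-2)=\varphi(d-1)=g .$$

### Previous results

Let $i(d,m)$ be the least number of distinct points in which an irreducible curve of degree $m$, other than $C$, meets $C$. The problem of computing it comes from the study of the hyperbolicity of $\mathbb P^2\setminus C$.

* Xu [Xu] proved that $\min_m i(d,m)=d-2$.
* Chen [Ch] observed that $i(d,m)=d-2$ for $m\ge d$, and **conjectured that $i(d,m)=\varphi(m)$ for $m<d$** ([Ch, Conjecture 1.1], restated in [CFZ]). He proved
$$i(d,m)\ge\min\{\varphi(m),\ 2dm-2m^2-2\},$$
and obtained the conjecture for $2d\ge 3m-2$, which covers $d=3$. For $m=d-1$ his bound is at most $2d-4$, while the conjectured value is $\binom{d-1}2$.
* Fassina and Pirola [FP] proved for $d=4,5$ that if a curve meets $C$ in exactly $d-2$ points, then these points lie on a bitangent or a flex line. For $d=4$ see also [CRY]. They proved a companion bound for locally constant normal functions, recalled in §6, and **conjectured both statements for all $d>5$**.
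* For curves that are general in moduli, loci of divisors with prescribed multiplicities have the expected dimension, by Ungureanu [Un] and Farkas [Fa]. These theorems do not apply to smooth plane curves of degree at least $5$.

### New results

The support of a divisor is always taken with its reduced structure.

**Theorem A.** *Let $D\neq0$ be a divisor on $C$, not necessarily effective, with $D\sim mH$ for some $m\in\mathbb Z$. Suppose that its support $\Sigma$ lies on a curve of degree $d-3$, which is automatic if $\#\Sigma<g$. Then there is a unique divisor $\Gamma$ on $\mathbb P^2$ such that $\Gamma|_C=D$ and $e:=\deg\operatorname{Supp}\Gamma\le d-3$. Moreover:*

1. *if $D$ is effective, then so is $\Gamma$;*
2. *a curve of degree $d-3$ contains $\Sigma$ if and only if it contains $\operatorname{Supp}\Gamma$;*
3. *$\#\Sigma\ge\varphi(e)$.*

The next theorem settles the two conjectures.

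**Theorem B.**

1. *Every reduced curve of degree $m<d$ meets $C$ in at least $\varphi(m)$ points, and some irreducible curve of degree $m$ attains this bound. Thus $i(d,m)=\varphi(m)$.*
2. *Let $1\le e\le d-3$. If a curve $G$ of any degree $m$ meets $C$ in fewer than $\varphi(e+1)$ points, then $G|_C$ is cut out by a curve whose support has degree at most $e$. In particular, if $\#(G\cap C)<2d-5$, then $G|_C=m\,\ell|_C$ for a line $\ell$. If $\#(G\cap C)=d-2$, this line is a bitangent or a flex line.*
3. *If $D\ne0$ and a nonzero multiple of $D$ is linearly equivalent to a multiple of $H$, then $\#\operatorname{Supp}D\ge d-2$.*

For positive integers $n_1,\dots,n_k$ with sum $md$, the *de Jonquières scheme* parametrizes tuples of distinct points $p_i\in C$ with $\sum n_ip_i\in|mH|$. Its expected dimension is $k-md+\dim|mH|$. Call $D\in|mH|$ *degenerate* if it is cut out by a non-reduced curve whose support has degree at most $d-3$.

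**Theorem C.** *Let $m\ge1$ and $N_m=h^0(C,mH)$.*

1. *The de Jonquières scheme is smooth of the expected dimension at $(p_1,\dots,p_k)$ if and only if $\sum n_ip_i$ is not degenerate.*
2. *Every ramification point of $|mH|$ has weight one. Hence there are exactly $N_m\big(md+(N_m-1)(g-1)\big)$ of them. In particular, $C$ has $g^3-g$ distinct Weierstrass points.*

**Theorem D.**

1. *Let $f$ be a very general Laurent polynomial with a given Newton polygon $P$. Let $A\neq 0$ be a Laurent polynomial supported in the interior of $P$, with irreducible factors $A_j$. Then every unit on the curve $\{f=0,\ A\ne0\}\subset(\mathbb C^*)^2$ is the restriction of a function $\lambda x^ay^b\prod A_j^{e_j}$, with $\lambda\in\mathbb C^*$ and $a,b,e_j\in\mathbb Z$.*
2. *Let $|L|$ be a linear system on a K3 surface whose members are all reduced and irreducible, and whose general member is smooth of genus at least $2$. Let $C'\in|L|$ be very general. If $D\sim mK_{C'}$ is supported in the zero set of a holomorphic form $\omega\ne0$, then $D=m\operatorname{div}\omega$. All Weierstrass points of $C'$ have weight one.*

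### Method

The strategy resembles that of Yuran's proof that a generic curve with a large Newton polygon has no tritangents [Yu, Theorem 4.1]. Suppose that a generic curve has an unexpected contact. Project the incidence variety to the space of contact data and freeze those data. This produces a linear space of curves which all have the same contact, and one tests that space against a small, explicit linear system.

In [Yu] the tangent line is part of the frozen data, so linearity is automatic. A contact curve of high degree has too many parameters to be frozen in this way. We freeze only the *points* of contact. The condition $\sum n_ip_i\sim mH$ is then not visibly linear in the equation of $C$. Proposition 2.2 shows that it nevertheless holds along an explicit linear space of curves through the points. In §3 we test this on a pencil.

The proof of linearity uses two known ideas: Mumford's isotropy of families of equivalent zero-cycles [Mu], and the Lagrangian structure on Jacobians of curves in a Poisson surface [DM]. We prove the identity we need directly. The pencil argument is a form of the classical equivalence criteria of Severi and Weil. Holomorphic forms vanishing on the support of $D$ also play a central role in [FP].

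## 2. Freezing the points of contact

In §§2–3, $S$ is a smooth connected projective surface with $H^1(S,\mathcal O_S)=0$ and a nonzero section $\sigma\in H^0(S,-K_S)$. Let $E=\{\sigma=0\}$, which may be empty. Then $\Omega=1/\sigma$ is a holomorphic $2$-form on $S\setminus E$.

Let $L$ be a line bundle, and put
$$V=H^0(S,L),\qquad W=H^0(S,K_S+L),$$
so that $\sigma W\subset V$. Let $V^\circ\subset V$ be the open set of sections $F$ whose zero scheme $C_F$ is a smooth connected curve not contained in $E$. We assume that $V^\circ\neq\emptyset$ and that these curves have positive genus. Since $H^1(S,K_S)=0$, the residue map $W\to H^0(C_F,K_{C_F})$ is surjective.

Fix a basis $A_1,\dots,A_r$ of $W$. For $F\in V^\circ$ and $c\in\mathbb C^r$ write $F_c=F+\sigma\sum c_aA_a$. The *slice through $F$* is
$$B=\{c: F_c\in V^\circ\}\cong(F+\sigma W)\cap V^\circ .$$
Let $\mathcal C\subset B\times S$ be the family of curves $C_c=\{F_c=0\}$. They all meet $E$ in the same finite set.

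Near a point of $\mathcal C$, trivialize $L$ and choose coordinates $x,y$ on $S$ with $\partial_yF_c\ne0$. Then $(c,x)$ are coordinates on $\mathcal C$. On $\mathcal C$ we have
$$\partial_xF_c\,dx+\partial_yF_c\,dy+\sigma\sum A_a\,dc_a=0 .$$
Therefore the pullback of $\Omega=dx\wedge dy/\sigma$ to $\mathcal C$ is
$$\beta=\sum_a dc_a\wedge h_a\,dx,\qquad h_a=\frac{A_a}{\partial_yF_c}.\tag{1}$$
So $\beta$ extends to a closed holomorphic $2$-form on all of $\mathcal C$. On each fibre, $\omega_a=h_a\,dx$ is the residue of $A_a$, up to a sign convention. These forms span $H^0(K_{C_c})$.

**Lemma 2.1.** *Let $U$ be a small polydisc, $c\colon U\to B$ a holomorphic map, and $s_j\colon U\to\mathcal C$ finitely many holomorphic lifts of $c$. Let $m_j$ be integers with sum zero. Let $\gamma_u$ be a continuously varying $1$-chain on $C_{c(u)}$ with boundary $\sum m_js_j(u)$. Then the functions $\nu_a(u)=\int_{\gamma_u}\omega_a$ are holomorphic, and*
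$$d\Big(\sum_a\nu_a\,dc_a\Big)=-\sum_j m_j\,s_j^*\beta .$$

*Proof.* The statement is local on $U$ and additive in the chain. Subdivide the chain using auxiliary holomorphic lifts, whose contributions cancel. We may then assume that $\gamma_u$ is a path from $s_0(u)$ to $s_1(u)$ inside one coordinate polydisc as in (1). Write $x_j=x\circ s_j$. Then $\nu_a=\int_{x_0}^{x_1}h_a(c,x)\,dx$ is holomorphic, and
$$d\nu_a=h_a(c,x_1)\,dx_1-h_a(c,x_0)\,dx_0+\sum_b\Big(\int_{x_0}^{x_1}\frac{\partial h_a}{\partial c_b}\,dx\Big)dc_b .$$
Since $d\beta=0$, we have $\partial h_a/\partial c_b=\partial h_b/\partial c_a$. The last terms therefore cancel in $\sum d\nu_a\wedge dc_a$, and what remains is $-s_1^*\beta+s_0^*\beta$. ∎

**Proposition 2.2.** *Fix a line bundle $M$ on $S$ and integers $n_1,\dots,n_k$ with sum $M\cdot L$. A general $F\in V^\circ$ has the following property. If $p_1,\dots,p_k\in C_F$ satisfy $\sum n_ip_i\sim M|_{C_F}$, then*
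$$\sum n_ip_i\sim M|_{C_{F'}}$$
*for every $F'\in(F+\sigma W)\cap V^\circ$ that vanishes at $p_1,\dots,p_k$.*

*Proof.* By semicontinuity, the set
$$R=\Big\{(F,p)\in V^\circ\times S^k:\ p_i\in C_F,\ \sum n_ip_i\sim M|_{C_F}\Big\}$$
is Zariski closed. Call $(F,p)\in R$ *bad* if the conclusion fails for some $F'$. By Chevalley's theorem, the bad pairs form a constructible set.

Suppose that the proposition is false. Then the image of the bad set contains a nonempty open subset of $V^\circ$. Let $B$ be the slice through a point of that subset. There is an irreducible locally closed variety $Y\subset B\times S^k$ which consists of bad pairs and dominates $B$.

*Step 1: project to the contact points.* After shrinking $Y$, each $p_i$ lies either never or always on $E$. Let $I$ be the set of indices of the first kind. For $i\notin I$, the point $p_i$ is constant on $Y$, since $C_c\cap E$ is a fixed finite set.

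Let $\rho\colon B\times S^k\to S^k$ be the projection. Choose a smooth dense open subset $Z$ of $\overline{\rho(Y)}$, contained in $\rho(Y)$, on which the matrix $\big((\sigma A_a)(p_i)\big)$ has constant rank. Replace $Y$ by $Y\cap\rho^{-1}(Z)$, and put
$$X=\{(c,p)\in B\times Z:\ F_c(p_i)=0\text{ for all }i\}\supset Y .$$
The equations are affine-linear in $c$. They have constant rank and are solvable over every point of $Z$. So $X$ is an open subset of an affine bundle over $Z$, and is smooth and irreducible.

We will show that $X\subset R$. This says that no point of $Y$ is bad, which is the desired contradiction.

*Step 2: Abel integrals.* By generic smoothness, there is a smooth point $u_0\in Y$ at which both $Y\to B$ and $Y\to Z$ are submersions. Let $U$ be a small analytic neighbourhood of $u_0$ in $X$, which we shrink as needed.

Write $M=\mathcal O_S(\Delta_1-\Delta_2)$, where $\Delta_1,\Delta_2$ are smooth curves meeting $C_{c(u_0)}$ transversally and away from $E$. Their intersection points with $C_{c(u)}$ depend holomorphically on $u\in U$. Apply Lemma 2.1 to the degree zero divisors
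$$\sum n_ip_i(u)-(\Delta_1-\Delta_2)|_{C_{c(u)}} .$$
By Abel's theorem we can choose the chains so that $\nu(u_0)=0$, where $\nu=(\nu_1,\dots,\nu_r)$. Again by Abel's theorem, $u\in R$ if and only if $\nu(u)$ is a period vector of $(\omega_1,\dots,\omega_r)$. The nonzero period vectors are bounded away from $0$, uniformly near $u_0$. Hence
$$R\cap U=\{\nu=0\}.\tag{2}$$

A point moving in the fixed curve $\Delta_j\setminus E$ pulls $\Omega$ back to zero. A constant point of $S$ pulls $\beta$ back to zero, by (1). So the form $\alpha=\sum\nu_a\,dc_a$ satisfies
$$d\alpha=-\rho^*\Omega_Z\quad\text{on }U,\qquad\text{where }\ \Omega_Z=\sum_{i\in I}n_i\,(\mathrm{pr}_i^*\Omega)|_Z .\tag{3}$$

*Step 3: $\alpha$ is closed.* Since $Y\subset R$, the form $\alpha$ restricts to zero on $Y\cap U$. By (3), so does $\rho^*\Omega_Z$. As $Y\to Z$ is a submersion at $u_0$, the form $\Omega_Z$ vanishes near $\rho(u_0)$. Applying (3) again gives $d\alpha=0$ on all of $U$.

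*Step 4: $\alpha$ is zero.* The map $X\to B$ is a submersion at $u_0$, because its restriction to $Y$ is. So we may take $U$ to be a polydisc with coordinates $(c_1,\dots,c_r,w_1,\dots,w_s)$. The coefficient of $dw_j\wedge dc_a$ in $d\alpha$ is $\partial\nu_a/\partial w_j$. By Step 3, $\nu$ therefore depends only on $c$.

But $\nu$ vanishes on $Y\cap U$, whose image in $B$ contains an open set. Hence $\nu\equiv0$, and $U\subset R$ by (2). Since $X$ is irreducible and $R$ is Zariski closed, $X\subset R$. ∎

## 3. Testing on a pencil

Consider the following condition.

> **(I)** For general $F\in V$, every nonzero element of $F+\sigma W$ defines a reduced and irreducible curve.

**Theorem 3.1.** *Assume (I), and let $F\in V$ be very general. Let $M$ be a line bundle on $S$, and let $D\sim M|_{C_F}$ be a divisor on $C_F$. Let $A\in W$ be a section that does not vanish identically on $C_F$, and suppose that $\operatorname{Supp}D\subset\{\sigma A=0\}$. Then there is a divisor $\Gamma\sim M$ on $S$, supported on $\{\sigma A=0\}$, with $\Gamma|_{C_F}=D$.*

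*Proof.* The group $\operatorname{Pic}S$ is countable. So we may assume that $F$ satisfies (I), and satisfies Proposition 2.2 for all $M$ and all $(n_i)$. Write $D=\sum n_ip_i$, and consider
$$T=\{(x,t)\in S\times\mathbb A^1:\ F(x)+t\,\sigma A(x)=0\},$$
with projection $\pi\colon T\to S$.

The section $\sigma A$ is not a multiple of $F$. So by (I), every fibre $T_t$ is a reduced and irreducible curve. The set $J=\{t: F+t\sigma A\in V^\circ\}$ contains $0$ and has finite complement. Thus $T$ is a connected hypersurface in a smooth threefold, with finitely many singular points. It is therefore normal and irreducible.

The curves $P_i=\{p_i\}\times\mathbb A^1$ lie on $T$ and are sections of $T\to\mathbb A^1$. Over $J$, the line bundle $\pi^*M(-\sum n_iP_i)$ is trivial on every fibre, by Proposition 2.2. By the seesaw theorem it is pulled back from $J$, and hence it is trivial. So $\pi^*M$ has a rational section $G$ with
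$$\operatorname{div}_T G=\sum n_iP_i+\sum_{\tau\notin J}b_\tau T_\tau .$$
Each $T_\tau$ is the divisor of $t-\tau$. After dividing $G$ by $\prod(t-\tau)^{b_\tau}$, we have $\operatorname{div}_TG=\sum n_iP_i$.

The map $\pi$ is an isomorphism over $S\setminus\{\sigma A=0\}$, and each $P_i$ maps into $\{\sigma A=0\}$. Hence $G$ is a rational section of $M$ on $S$ whose divisor $\Gamma$ is supported on $\{\sigma A=0\}$. The sections $P_i$ meet the smooth fibre $T_0=C_F$ transversally. Therefore $\Gamma|_{C_F}=\operatorname{div}(G|_{T_0})=D$. ∎

## 4. Newton polygons and the plane

Let $P$ be a lattice polygon with an interior lattice point. Let $S$ be a smooth projective toric surface whose fan refines the normal fan of $P$, and let $L$ be the line bundle of $P$. Take $\Omega=dx\wedge dy/xy$.

Then $E$ is the toric boundary, $V$ is the space of Laurent polynomials supported in $P$, and $\sigma W$ is the subspace of those supported in the interior of $P$. The general curve is smooth and connected, and its genus is the number of interior lattice points [Kh].

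**Lemma 4.1.** *Condition (I) holds in this setting.*

*Proof.* All elements of $f+\sigma W$ have the same boundary coefficients as $f$. For general $f$ the vertex coefficients are nonzero, so none of these curves contains a component of $E$. It remains to show that a polynomial with general boundary coefficients is not a product $f_1f_2$ of two non-monomials.

Such a product gives a Minkowski decomposition $P=P_1+P_2$ into lattice polygons or segments. Up to translation there are finitely many of these. Let $b(Q)$ denote the number of boundary lattice points of $Q$, counting all lattice points if $Q$ is a segment. Lattice perimeter is additive under Minkowski sums, where a segment of lattice length $l$ has perimeter $2l\ge l+1$. Hence $b(P_1)+b(P_2)\le b(P)$.

The boundary coefficients of $f_1f_2$ depend only on those of $f_1$ and $f_2$. They are unchanged by $(f_1,f_2)\mapsto(\lambda f_1,\lambda^{-1}f_2)$. So they lie in a subvariety of $\mathbb C^{b(P)}$ of dimension at most $b(P)-1$. ∎

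*Proof of Theorem D(1).* The polynomial $A$ is not divisible by $f$, because its Newton polygon lies in the interior of $P$. Apply Theorem 3.1 with $M=\mathcal O_S$ to the divisor of the given unit on the compactified curve. Up to a constant factor, the unit is then the restriction of a rational function on $S$ with no zeros or poles on $(\mathbb C^*)^2\setminus\{A=0\}$. Such a function has the stated form. ∎

We now return to the very general plane curve $C$ of degree $d\ge4$. We use the following standard facts. Plane curves of degree $m$ cut out the complete series $|mH|$. A curve of degree less than $d$ is determined by the divisor it cuts on $C$. Finally, $K:=K_C\sim(d-3)H$.

**Proposition 4.2.** *Let $D\sim mH$ be a divisor on $C$ whose support lies on a curve $A$ of degree at most $d-3$. Then $D=\Gamma|_C$ for a divisor $\Gamma$ supported on $A$.*

*Proof.* By Lemma 4.1 for the standard triangle of size $d$, Theorem 3.1 applies to $\mathbb P^2$ with $\sigma=\ell_0\ell_1\ell_2$, for any three independent linear forms $\ell_j$. Since $C$ is very general, we may assume that the conclusion of that theorem holds for all such triples with rational coefficients. We may also assume that $C$ contains no point with rational coordinates.

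Choose a rational triple whose lines miss the finite set $A\cap C$. Apply Theorem 3.1 to the form $A\,\ell_0^{\,d-3-\deg A}$. We get
$$D=\Big(\Gamma+\sum b_j\ell_j\Big)\Big|_C$$
with $\Gamma$ supported on $A$. A point of $\ell_j\cap C$ lies neither on $A$ nor on the other two lines, and it is not in the support of $D$. Hence every $b_j$ is zero. ∎

## 5. Proof of Theorem A

For a divisor $\Gamma$ on the plane, write $\Gamma=\Gamma_+-\Gamma_-$, with $\Gamma_\pm$ effective and without common components.

**Lemma 5.1.** *Let $G$ be a reduced irreducible curve of degree less than $d$. Every curve $A$ of degree at most $d-3$ that contains the set $G\cap C$ contains $G$.*

*Proof.* Take a counterexample $(G,A)$ with $\deg A$ minimal. By Proposition 4.2, $G|_C=\Gamma|_C$ with $\Gamma$ supported on $A$.

If $\Gamma$ is effective, then $\Gamma=G$, because both have the same degree, which is less than $d$. This contradicts $G\not\subset A$.

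So $\Gamma_-$ has an irreducible component $G'$. Since $\Gamma|_C$ is effective, $G'\cap C$ lies on $A'=\operatorname{Supp}\Gamma_+$. But $G'\not\subset A'$ and $\deg A'<\deg A$. Thus $(G',A')$ is a smaller counterexample, a contradiction. ∎

**Lemma 5.2.** *If $\deg\operatorname{Supp}\Gamma\le d-3$ and $\Gamma|_C\geq 0$, then $\Gamma\geq0$.*

*Proof.* A component $G$ of $\Gamma_-$ would satisfy $\emptyset\ne G\cap C\subset\operatorname{Supp}\Gamma_+$, contradicting Lemma 5.1. ∎

We also record the identity
$$h^0(\mathcal O_{\mathbb P^2}(d-3))-h^0(\mathcal O_{\mathbb P^2}(d-3-e))=\binom{d-1}2-\binom{d-1-e}2=\varphi(e)\qquad(0\le e<d).\tag{4}$$

*Proof of Theorem A.* Let $\mathcal L$ be the linear system of curves of degree $d-3$ through $\Sigma$. Let $\Phi$ be its fixed curve, and let $Q\supset\Sigma$ be the finite set of its base points on $C$.

Only finitely many irreducible curves of degree at most $d-3$ meet $C$ entirely within $Q$, since each is determined by the divisor it cuts. A general $A\in\mathcal L$ contains none of them, except for those in $\Phi$. By Bertini's theorem, $A|_C$ is reduced outside $Q$.

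Proposition 4.2 gives a divisor $\Gamma$ supported on this $A$ with $\Gamma|_C=D$. Let $G$ be a component of $A$ not contained in $\Phi$. It passes through a point $q\in C\setminus Q$. No other component of $A$ passes through $q$, and $q\notin\Sigma$. So $G$ has coefficient zero in $\Gamma$. Hence
$$\Sigma\subset\operatorname{Supp}\Gamma\subset\Phi ,$$
which proves assertion 2. By (4), the set $\Sigma$ imposes exactly $\varphi(e)$ conditions on curves of degree $d-3$, which proves assertion 3. Assertion 1 is Lemma 5.2.

For uniqueness, let $\Gamma'$ be another such divisor. Its support lies on a member of $\mathcal L$, and that member also contains $\operatorname{Supp}\Gamma$. Applying Lemma 5.2 to $\pm(\Gamma-\Gamma')$ gives $\Gamma=\Gamma'$. ∎

## 6. Consequences

### De Jonquières schemes

*Proof of Theorem C(1).* Let $D=\sum n_ip_i\in|mH|$ and $\Sigma=\sum p_i$. The de Jonquières scheme is the fibre over $\mathcal O_C(m)$ of the map $(p_i)\mapsto\mathcal O_C(\sum n_ip_i)$. Equivalently, it is the preimage of the smooth subvariety $|mH|\subset\operatorname{Sym}^{md}C$. So every component has at least the expected dimension. By Riemann–Roch, that dimension is $k-g+h^0(K-D)$.

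The codifferential of the map is $\omega\mapsto(n_i\,\omega(p_i))_i$. So the tangent space of the fibre has dimension $k-g+h^0(K-\Sigma)$. The scheme is therefore smooth of the expected dimension at $(p_i)$ if and only if
$$h^0(K-\Sigma)=h^0(K-D).\tag{5}$$

If $h^0(K-\Sigma)=0$, then (5) holds and $D$ is not degenerate. Otherwise, let $\Gamma$ be the effective divisor given by Theorem A. The two sides of (5) are then $h^0(\mathcal O_{\mathbb P^2}(d-3-e))>0$ and $h^0(\mathcal O_{\mathbb P^2}(d-3-m))$. They agree exactly when $e=m$, that is, when $\Gamma$ is reduced. By the uniqueness of $\Gamma$, this means that $D$ is not degenerate. ∎

### Higher flexes and Weierstrass points

Let a linear series have vanishing orders $a_0<\dots<a_{N-1}$ at $p$. The weight of $p$ is $\sum(a_j-j)$. It equals one exactly when the orders are $0,1,\dots,N-2,N$.

**Lemma 6.1.** *Let $D$ be an effective divisor with support $\Sigma$ on any smooth projective curve, and let $N=h^0(D)$. Suppose that (5) holds and that $D$ has multiplicity $n\ge N$ at $p$. Then $n=N$, and $p$ has weight one for $|D|$.*

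*Proof.* By Riemann–Roch and (5),
$$1\le h^0(\Sigma)=N-\deg(D-\Sigma)\le N-(n-1)\le1 .$$
So $n=N$, $\Sigma=D-(N-1)p$, and $h^0(D-(N-1)p)=1$. Thus exactly one vanishing order is at least $N-1$, and it equals $N$. ∎

A reduced curve of degree $b<d$ cuts a non-degenerate divisor on $C$. By Lemma 6.1, its contact with $C$ at any point is at most $N_b$.

**Lemma 6.2.** *Let $G=G_1+\dots+G_s$ have degree $m$, where $s\ge2$ and the $G_j$ are reduced irreducible curves of degrees $b_j<d$, not necessarily distinct. If $G$ has contact at least $N_m$ with $C$ at $p$, then $m=2$ and the tangent line at $p$ has contact exactly $3$.*

*Proof.* We have $N_0=1$ and $N_j-N_{j-1}=\min(j+1,d)$. So for $a\ge b\ge1$,
$$N_{a+b}-N_a-N_b=-1+\sum_{j=1}^b\big(\min(a+j+1,d)-\min(j+1,d)\big)\ge\min(a+2,d)-3 .$$
This is nonnegative, and it is positive if $a\ge2$. Hence $\sum N_{b_j}\le N_m$, with strict inequality unless $m=2$.

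The contact of $G$ at $p$ is at most $\sum N_{b_j}$. So $m=2$, and both lines $G_j$ have contact $N_1=3$. ∎

*Proof of Theorem C(2).* Let $p$ be a ramification point. Then some $D\in|mH|$ has multiplicity at least $N_m$ at $p$. If $D$ is not degenerate, Lemma 6.1 shows that the weight is one.

If $D$ is degenerate, Lemma 6.2 shows that $m=2$ and that lines have vanishing orders $0,1,3$ at $p$. Products of two lines then give all six vanishing orders of conics, namely $0,1,2,3,4,6$. The weight is again one.

The number of ramification points now follows from the Plücker formula for the total weight. Weierstrass points are the case $m=d-3$. ∎

### The two conjectures

*Proof of Theorem B.* (1) Let $G$ be reduced of degree $m<d$. By Lemma 5.1, every curve of degree $d-3$ through $G\cap C$ contains $G$. By (4), the set $G\cap C$ imposes $\varphi(m)$ conditions on such curves. So it has at least $\varphi(m)$ points.

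For sharpness, choose a ramification point $p$ of $|mH|$. If $m=2$, choose it not to be a flex. This is possible because, by Theorem C, the series $|2H|$ has $15d^2-33d$ ramification points, while $|H|$ has only $3d(d-2)$. Some curve $G$ of degree $m$ has contact at least $N_m=\binom{m+2}2$ at $p$. By Lemma 6.2, it is reduced and irreducible. It meets $C$ in at most $md-N_m+1=\varphi(m)$ points.

(2) Since $\varphi(e+1)\le g$, Theorem A applies to $G|_C$. It gives an effective $\Gamma$ with
$$\varphi(\deg\operatorname{Supp}\Gamma)\le\#(G\cap C)<\varphi(e+1).$$
Hence $\deg\operatorname{Supp}\Gamma\le e$. For $e=1$ this says that $\Gamma=m\ell$. Finally, $d-2<2d-5$, and a line meeting $C$ in exactly $d-2$ points is a bitangent or a flex line.

(3) A nonzero multiple of $D$ has the same support as $D$. Either this support has at least $g\ge d-2$ points, or Theorem A shows that it has at least $\varphi(1)=d-2$ points. ∎

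Part (1) is Chen's conjecture, and part (2) contains the first statement of the Fassina–Pirola conjecture.

Their second statement concerns a section $\psi$ of the relative $\operatorname{Pic}^n$ of an algebraic family dominating the space of smooth plane curves of degree $d$. Suppose that the normal function $(2g-2)\psi-nK$ is locally constant. The claim is that a nonzero divisor representing $\psi$ on a very general fibre is supported on at least $d-2$ points.

The monodromy group of such a family has finite index in $\mathrm{Sp}(2g,\mathbb Z)$, by [Be]. Under this hypothesis, a locally constant normal function is torsion [FP, §3.2]. The claim therefore follows from Theorem B(3).

### K3 surfaces

*Proof of Theorem D(2).* Here $\sigma$ has no zeros, $W\cong V$, and (I) holds by hypothesis. Lift $\omega$ to a section $A\in W$, and apply Theorem 3.1 with $M=mL$. The curve $\{A=0\}$ is reduced and irreducible. So the resulting divisor $\Gamma\sim mL$ must be $m\{A=0\}$, and $D=m\operatorname{div}\omega$.

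The case $m=1$ shows that every effective canonical divisor $D$ satisfies $h^0(K_{C'}-\operatorname{Supp}D)=1$. This is (5). By Lemma 6.1, every Weierstrass point has weight one. ∎
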